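# Effective flat truncation: a local criterion and optimal order bounds for the moment hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldi and Mourrain characterized flat truncation in Lasserre's moment hierarchy, assuming that the hierarchy converges finitely. For Archimedean quadratic modules we give a characterization that needs no such assumption and involves only finite jets at the minimizers. It comes with a polynomial bound on the relaxation order, which proves a conjecture of Baldi and Kočvara. For nondegenerate minimizers with margin $\mu$, flat truncation occurs at order $O(\deg f+\mu^{-1/2})$, and the dependence on $\mu$ is optimal.

## 1. Introduction

### Setting

Let
$$S=\{x\in\mathbb R^n: g_1,\dots,g_s\ge0,\ q_1=\dots=q_l=0\}\neq\emptyset,\qquad \mathcal G=\{1,\ g_j,\ \pm q_i\}.$$
Let $Q_D$ be the cone of sums $\sum_{g\in\mathcal G}\sigma_g g$, where each $\sigma_g$ is a sum of squares and $\deg\sigma_g g\le D$. Throughout, $Q=\bigcup_DQ_D$ is **Archimedean**. By Putinar's theorem [P], it contains every polynomial that is positive on $S$. After rescaling, we assume that $S\subset[-\frac12,\frac12]^n$ and that $g_j\le1$ on $S$.

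For $f\in\mathbb R[X]$, let $f^*=\min_Sf$ and let $Z$ be the set of minimizers. The moment relaxation of order $d\ge\frac12\deg f$ minimizes $\lambda(f)$ over the linear functionals on $\mathbb R[X]_{2d}$ with $\lambda(1)=1$ and $\lambda\ge0$ on $Q_{2d}$.

Let $H^t_\lambda$ be the form $p\mapsto\lambda(p^2)$ on $\mathbb R[X]_t$, and put $d_0=\lceil\frac12\max_{\mathcal G}\deg g\rceil$. We call the order $d$ **flat** if the relaxation has value $f^*$ and every optimal $\lambda$ has *flat truncation*, that is,
$$\operatorname{rank}H^t_\lambda=\operatorname{rank}H_\lambda^{t+d_0}\quad\text{for some }t\le d-d_0 .$$

We write $\mathfrak m_z$ for the ideal of a point $z$, and $\|\cdot\|_1$ for the $\ell^1$ norm of the coefficients. LICQ means that the gradients of the $q_i$ and of the active $g_j$ are linearly independent.

### Previous results

Write $\operatorname{supp}Q=Q\cap-Q$ and $J=\sqrt{\operatorname{supp}Q}$. Baldi and Mourrain proved the following [BM, Theorems A and 3.4], without needing the Archimedean assumption.

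* **(BM1)** Suppose some relaxation has value $f^*$. Then some order is flat if and only if the ideal $\operatorname{supp}(Q+(f-f^*))$ is zero-dimensional. In that case the moment hierarchy is exact.
* **(BM2)** $\bigcup_D\overline{Q_D}=Q+J$.

Building on Marshall [M06] and Nie [N13, N14], they deduced flatness under the boundary Hessian conditions. Their order bound [BM, Theorem 4.4] is expressed through the unknown order of finite convergence and the unknown degrees of two ideal inclusions. They ask whether it can be improved.

For polynomials with minimum $\varepsilon>0$, the optimal certificate degree is now known. It is $\varepsilon^{-1/2}\log^2(1/\varepsilon)$ in general [BGH, ZG] and $\varepsilon^{-1/4}$ under LICQ ([BGH]; see [ZG] for the torus). These bounds diverge as $\varepsilon\to0$, so they do not bound the order of exactness.

The problem for polynomials with zeros was raised in [NS]. Non-explicit bounds exist in special cases [M09, KS], and one univariate family is analyzed in [HLM]. In December 2026, Baldi and Kočvara [BK] recorded that no general effective bound is known. They conjectured:

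1. Under the boundary Hessian conditions, the degree is bounded by *some* function of natural conditioning parameters.
2. At a transversal corner, $g_1g_2+\varepsilon$ needs degree $\Theta(\varepsilon^{-1/4})$. The lower bound was open in general.
3. In one-parameter families, the degree is polynomial in the condition number.

### New results

Let $\mathcal G^+$ consist of $\mathcal G$, a fixed finite set of generators of $J$, and their negatives. A **local certificate of order $k\ge1$** at $z\in Z$ is a congruence
$$f-f^*\equiv\gamma_z|X-z|^{2k}+\sum_{g\in\mathcal G^+}\sigma_{z,g}\,g\pmod{\mathfrak m_z^{2k+1}},\tag{1}$$
with $\gamma_z>0$ and sums of squares $\sigma_{z,g}$ of degree at most $4k$. For given $k$, this is a semidefinite condition on the $2k$-jet of $f$ at $z$.

**Theorem 1.** *Some order is flat if and only if every minimizer has a local certificate. In that case $Z$ is finite.*

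*Moreover, suppose that $\deg f\le m$, that $|Z|\le r$, and that the certificates have orders $k_z\le k$. Put $U=\prod_{z\in Z}|X-z|^{2k_z}$. Choose $\Lambda\ge2$, as one always can, such that*
$$\|f\|_1,\ \|\sigma_{z,g}\|_1,\ \gamma_z^{-1},\ |z-z'|^{-1}\le\Lambda\quad(z\ne z'),\qquad f-f^*\ge U/\Lambda\ \text{ on }S .$$
*Then every order $d\ge\Lambda^a$ is flat, where $a$ depends only on the constraints and on $m,r,k$. If the certificates use only $\mathcal G$, then also $f-f^*\in Q_{2d}$.*

So the finite convergence hypothesis of (BM1) disappears, and every Archimedean instance of flat truncation receives a polynomial order bound.

**Corollary 2.** *Let $f\ge0$ on $S$ have degree at most $m$. Suppose it has at most $r$ zeros in $S$, at mutual distances at least $\rho$, and that $f\ge\gamma\prod_z|X-z|^2$ on $S$, where $\gamma>0$ and $z$ runs over these zeros. Let $\kappa\ge1$. Suppose that at each zero $z$ some set $\mathcal G_z\subset\mathcal G$ of constraints vanishing at $z$ satisfies:*

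* *the gradients $\nabla g(z)$, $g\in\mathcal G_z$, are independent, with least singular value at least $1/\kappa$;*
* *$\nabla f(z)=\sum_{\mathcal G_z}\lambda_g\nabla g(z)$ with all $\lambda_g\ge\|f\|_1/\kappa$;*
* *the Hessian of $f-\sum\lambda_gg$ at $z$ is at least $\|f\|_1/\kappa$ on the orthogonal complement of these gradients.*

*Then $f\in Q_{2d}$ for all $d\ge(2+\kappa+\rho^{-1}+\|f\|_1/\gamma)^a$, where $a$ depends only on the constraints, $m$ and $r$. If $f$ has a zero in $S$, these orders are flat.*

This is Conjecture 1 of [BK], with a polynomial bound. It also gives their Conjecture 3 for semialgebraic families of objectives (see §6).

We do not optimize $a$. In the generic situation, however, we find the exact exponent. For $x,y\in S$ put
$$\delta(x,y)^2=|x-y|^2+\sum_j\Big(\sqrt{g_j(x)}-\sqrt{g_j(y)}\Big)^2 .$$

**Theorem 3.** *Let $K\subset S$ be a compact set on which LICQ holds, and let $\tau>0$. There is a constant $C$, depending only on the constraints, $K$ and $\tau$, with the following property. Suppose that $\|f-f^*\|_{C^4([-1,1]^n)}\le1$, that $f\ge f^*+\tau$ on $S\setminus K$, that $Z$ is finite, and that for some $\mu\in(0,1]$*
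$$f(x)-f^*\ge\mu\min\{\mu,\ \delta(x,Z)^2\}\qquad(x\in S).\tag{2}$$
*Then $f-f^*\in Q_{2d}$ and $d$ is flat for every*
$$d\ge C\,(\deg f+\mu^{-1/2}).$$

The constant depends neither on $\deg f$ nor on $|Z|$. If LICQ holds on all of $S$, as for the ball, sphere, box and simplex, take $K=S$; the condition involving $\tau$ is then void. After scaling $f$, suitable $K,\tau,\mu$ exist whenever LICQ, strict complementarity and second-order sufficiency hold at all minimizers (see §5). This is the generic case [N14].

**Theorem 4.** *Suppose there are no equality constraints. Let $z\in S$ and $0<\mu\le1$, and consider either of the following cases.*

1. *Only $g_1,g_2$ vanish at $z$, their gradients there are independent, and $f_\mu=g_1g_2+\mu(g_1+g_2+|X-z|^2)$.*
2. *No $g_j$ vanishes at $z$, and $f_\mu=q(X-z)+\mu|X-z|^2$, where $q$ is a nonnegative quartic form that is not a sum of squares. Such forms exist for $n\ge4$, by Hilbert's theorem.*

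*If $f_\mu+\mu^2\in Q_{2d}$, and in particular if $d$ is flat for $f_\mu$, then $d\ge c\mu^{-1/2}$, with $c>0$ independent of $\mu$.*

In both cases $f_\mu\ge c\mu\,\delta(\cdot,z)^2$ on $S$. Thus Theorem 3 is optimal in $\mu$, already for a square or a four-dimensional ball. Case 1 with $\varepsilon=\mu^2$ also proves the lower bound in Conjecture 2 of [BK], because $g_1g_2+\mu^2\in Q_{2d}$ implies $f_\mu+\mu^2\in Q_{2d}$. For the hypercube, the analogous lower bounds for constant perturbations are announced in [BGH].

### Method and credit

We lift the problem to a torus using squared slack variables; a related lifting appears in [HVZ]. There we use the Fefferman–Phong decomposition [FP] of a nonnegative function into squares. We approximate the squares by trigonometric polynomials, an idea used by Bach and Rudi [BR]. The main new steps are an approximation that preserves the zeros, and an exact absorption of its error with no loss in the order of the degree.

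The qualitative sufficiency in Theorem 1 is close to the local–global principles of [S, BSS]. The product $U$ follows [KS].

Below, $C$ and $c$ are positive constants that may change from line to line. In §§2–3 they depend only on the dimension $N$.

## 2. Absorbing errors on the torus

Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^N$, with flat distance $|\theta-z|$ and supremum norm $\|\cdot\|$. The group $\Gamma=\{\pm1\}^N$ acts by sign changes. A function is *even* if it is $\Gamma$-invariant. It is *admissible* if it is even, or odd in one variable and even in the others.

Let $\mathcal P_D$ be the space of real trigonometric polynomials of degree at most $D$ in each variable. Let $\mathcal B_D$ be the cone of sums of squares of admissible elements of $\mathcal P_D$. We write $p\preceq_Dp'$ if $p'-p\in\mathcal B_{CD}$. We use three standard facts.

* **(F1)** If $p\in\mathcal P_D$ is even, then $p^2\mathcal B_{D'}\subset\mathcal B_{D+D'}$.
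* **(F2)** A nonnegative even $p\in\mathcal P_D$ depending on one variable lies in $\mathcal B_D$. This is the Fejér–Riesz theorem with real coefficients.
* **(F3)** Bernstein's inequality: $\|\partial_ip\|\le D\|p\|$ for $p\in\mathcal P_D$.

Put $\beta_D(t)=(2D+1)^{-1}\sum_{|j|\le D}e^{ijt}$. Then $\beta_D(0)=1$, and $|\beta_D(t)|\le\min\{1,C/(D|t|)\}$ for $|t|\le\pi$.

**Lemma 5.** *For even $e,v,w\in\mathcal P_D$ we have $\pm evw\preceq_DC\|e\|(v^2+w^2)$.*

*Proof.* Consider the kernels
$$L(t,y)=\beta_D(t-y)^2+\beta_D(t+y)^2-\beta_D(2t)\beta_D(2y),\qquad L'(t,y)=1+2\sum_{j=1}^{3D}\cos jt\cos jy .$$
Both are even in each variable, $L(t,t)=1$, and $L'$ reproduces even polynomials of degree at most $3D$. So an even univariate $p$ of degree at most $D$ satisfies
$$p(t)=\operatorname{mean}_y\,p(y)L(t,y)L'(t,y).$$
Also $\operatorname{mean}_yL^2\le9/(2D+1)$ and $\operatorname{mean}_yL'^2\le6D+1$.

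All three integrands have degree at most $6D$ in $y$, so the means equal averages over $6D+1$ equally spaced nodes $y_a$. Rescaling $L(\cdot,y_a)$ and $L'(\cdot,y_a)$ gives even polynomials $\alpha_a,\alpha'_a$, independent of $p$, with
$$p=6\sum_ap(y_a)\alpha_a\alpha'_a,\qquad \sum_a\alpha_a^2\le1,\qquad\sum_a\alpha_a'^2\le1 .$$

Taking tensor products, $e=6^N\sum_{\mathbf a}e(y_{\mathbf a})\alpha_{\mathbf a}\alpha'_{\mathbf a}$. With $s_i=\sum_a\alpha_a(\theta_i)^2$, facts (F1) and (F2) give
$$1-\sum_{\mathbf a}\alpha_{\mathbf a}^2=\sum_i(1-s_i)\prod_{j<i}s_j\in\mathcal B_{CD},$$
and likewise for $\alpha'$. Now sum the inequalities
$$\pm2e(y_{\mathbf a})\alpha_{\mathbf a}\alpha'_{\mathbf a}vw\preceq_D\|e\|(\alpha_{\mathbf a}^2v^2+\alpha_{\mathbf a}'^2w^2)$$
and use (F1). ∎

For $z\in\mathbb T$ define $\omega_z=\sum_i\omega_{z,i}\in\mathcal B_2$, where
$$\omega_{z,i}=\begin{cases}(\cos\theta_i-\cos z_i)^2/\sin^2z_i,&\sin z_i\ne0,\\ 1-\cos(\theta_i-z_i),&\sin z_i=0.\end{cases}$$
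It depends only on the $\Gamma$-orbit of $z$.

**Lemma 6.** *If $e\in\mathcal P_D$ is even, $e(z)=0$ and $\nabla e(z)=0$, then $\pm e\preceq_DCD^2\|e\|\,\omega_z$.*

*Proof.* We may assume $z\in[0,\pi]^N$. First let $p$ be an even polynomial of degree at most $D$ in the single variable $\theta_i$.

If $\sin z_i\ne0$, put $v=D(\cos\theta_i-\cos z_i)/\sin z_i$, so that $v^2=D^2\omega_{z,i}$. Concavity of the sine gives $|v|\ge\frac D2|\theta_i-z_i|$ on $[0,\pi]$. By (F3), $p-p(z_i)=vp_1$ with $\|p_1\|\le2\|p\|$.

If $\sin z_i=0$, put $b=\beta_D(\theta_i-z_i)$, $v=1-b$ and $v'=D^2\omega_{z,i}b$. Then
$$p-p(z_i)=v\cdot(p-p(z_i))+v'\cdot\frac{p-p(z_i)}{D^2\omega_{z,i}} .$$
Both cofactors are even polynomials of norm at most $C\|p\|$, by (F3) and because the derivative of $p$ vanishes at $z_i$. With $t=|\theta_i-z_i|$ we have $|v|,|v'|\le C\min\{Dt,D^2t^2\}$. Hence $|v|,|v'|,v^2,v'^2$ are all at most $CD^2\omega_{z,i}$.

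List the at most $2N$ polynomials $v,v'$ as $v_a$. Treating one variable at a time, every even $p\in\mathcal P_D$ equals $p(z)+\sum v_ap_a$, with even $p_a\in\mathcal P_D$ and $\|p_a\|\le C\|p\|$. Applying this twice gives
$$e=\sum_ae_a(z)v_a+\sum_{a,b}e_{ab}v_av_b,\qquad \|e_a\|,\|e_{ab}\|\le C\|e\| .$$
Since $\nabla e(z)=0$, the linear terms belonging to coordinates with $\sin z_i\ne0$ vanish. Bound the other linear terms by (F2), and the quadratic terms by Lemma 5 and (F2). ∎

For the rest of §§2–3, let $0<h\le1$. Let $\mathcal Z\subset\mathbb T$ be a $\Gamma$-invariant set, possibly empty, whose points have mutual distances at least $h$.

**Lemma 7.** *There are $u_z\in\mathcal P_{C/h}$, for $z\in\mathcal Z$, such that $u_z(z)=1$, $u_z=0$ on $\mathcal Z\setminus\{z\}$, $u_{\iota z}(\iota\theta)=u_z(\theta)$ for $\iota\in\Gamma$, and*
$$\sum_z|u_z(\theta)|\,(1+|\theta-z|/h)^2\le C.\tag{3}$$

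*Proof.* Put $W(\theta,z)=(1+|\theta-z|/h)^{-N-3}$. Separation gives $\sum_z(1+|\theta-z|/h)^{-N-1}\le C$. One of $|\theta-y|$ and $|y-z|$ is at least $|\theta-z|/2$, so
$$\sum_{y\in\mathcal Z}W(\theta,y)W(y,z)\le CW(\theta,z).$$

Let $b(\theta)=\prod_i\beta_{\lceil A/h\rceil}(\theta_i)^{N+3}$ with $A\ge1$. Then $|b(\theta-y)|\le CW(\theta,y)$. The matrix $(b(y-z))_{y,z\in\mathcal Z}$ equals $I+E$, where $|E_{yz}|\le CA^{-N-3}W(y,z)$.

For a large constant $A$, the Neumann series and the displayed inequality give $|(I+E)^{-1}_{zy}|\le2W(z,y)$. Take $u_z=\sum_y(I+E)^{-1}_{zy}\,b(\cdot-y)$. This construction is equivariant, and $|u_z(\theta)|\le CW(\theta,z)$, which gives (3). ∎

For an orbit $o\subset\mathcal Z$ put $u_o=\sum_{z\in o}u_z$. This polynomial is even.

**Lemma 8 (absorption).** *There is $R\in\mathcal B_{C/h}$ with*
$$R\le C\min\{h^2,\operatorname{dist}(\cdot,\mathcal Z)^2\},\qquad\|h^2R\|_{C^4}\le C,$$
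*that has the following property. If $D\ge1/h$ and $e\in\mathcal P_D$ is even and vanishes with its gradient on $\mathcal Z$, then $\pm e\preceq_DCD^2\|e\|R$.*

*Proof.* Put
$$v=1-\sum_ou_o^2,\qquad R=h^2v^2+\sum_ou_o^2\,\omega_o .$$
If $z\in\mathcal Z$ and $\sin z_i\ne0$, reflecting the $i$-th coordinate gives another point of $\mathcal Z$. Hence $|\sin z_i|\ge h/\pi$, and so $\omega_z(\theta)\le Ch^2(1+|\theta-z|/h)^4$.

By (3), $\|v\|\le C$ and $\|R\|\le Ch^2$. By (F3), $\|\nabla^jR\|\le Ch^{2-j}$ for $j\le4$. Since $R$ is nonnegative and vanishes on $\mathcal Z$, the stated bounds follow.

Finally,
$$e=v^2e+\sum_ou_o^2\,(1+v)e.$$
Apply Lemma 5 to the first term and Lemma 6 to $(1+v)e$. Conclude using (F1) and $Dh\ge1$. ∎

## 3. Approximation by squares with prescribed zeros

Call a finite family of smooth functions $\phi_j$ *tame* if each point lies in at most $C$ of their supports, and there are $\rho_j\in(0,1]$ with
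$$\|\nabla^k\phi_j\|\le C\rho_j^{2-k}\qquad(0\le k\le3).$$

We use the standard Whitney partition [H, §1.4]. Let $\rho$ be continuous with values in $[0,1]$. Suppose it is *slowly varying*: $|y-x|\le c\rho(x)$ implies $\rho(x)/2\le\rho(y)\le2\rho(x)$. Then for any small constant $a>0$ there is a locally finite smooth partition $\sum\chi_\nu^2=1$ of $\{\rho>0\}$ such that:

* $\chi_\nu\ge0$ is supported in a ball $B(x_\nu,a\rho(x_\nu))$;
* the supports have bounded overlap;
* $\|\nabla^k\chi_\nu\|\le C\rho(x_\nu)^{-k}$ for $k\le3$.

Step 1 of the next proof is the Fefferman–Phong argument, with an additional estimate of third derivatives.

**Lemma 9.** *Let $G\ge0$ be smooth and even on $\mathbb T$, with $\|G\|_{C^4}\le1$. For every $\varepsilon>0$ there is a tame family of admissible functions with $G-\varepsilon\le\sum\phi_j^2\le G$. The constants do not depend on $\varepsilon$.*

*Proof.* **Step 1: ignoring parity.** We use induction on $N$, allowing also compactly supported $G$ on $\mathbb R^N$. For $N=0$, take $\sqrt G$.

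Put $\rho=\max\{G^{1/4},|\nabla^2G|^{1/2}\}$, using the operator norm. When $\rho(x)>0$, let $\hat G(y)=\rho(x)^{-4}G(x+\rho(x)y)$. Then
$$\max\{\hat G(0),|\nabla^2\hat G(0)|\}=1,\qquad|\nabla^4\hat G|\le1 .$$
Since $\hat G\ge0$, the odd part of its cubic Taylor polynomial is bounded below on the unit ball, and hence bounded there. So $\hat G$ is bounded in $C^4$ on that ball. In particular, $\rho$ is slowly varying.

Let $b\le\frac14$ be a small constant, fixed below. If $\hat G(0)\ge b$, then $\psi=\sqrt{\hat G}$ is bounded in $C^3$ on a ball of constant radius.

Suppose instead that $\hat G(0)<b$. Then $\nabla^2\hat G(0)$ has an eigenvalue $\pm1$. A unit eigenvector $v$ for $-1$ would give $\hat G(v)+\hat G(-v)\le2b-1+\frac1{12}<0$, which is impossible. So after a rotation, writing $y=(y_1,y')$, we have $\frac12\le\partial_1^2\hat G\le2$ for $|y_1|,|y'|\le r_0$. Here $r_0$ is a constant independent of $b$.

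Nonnegativity gives $|\nabla\hat G(0)|\le C\sqrt b$. Fix $b$ and $r_1\le r_0$ so small that $|\partial_1\hat G(0,y')|<r_0/2$ for $|y'|\le r_1$. Then $\partial_1\hat G(\cdot,y')$ has a unique zero $\xi(y')\in(-r_0,r_0)$. By the implicit function theorem, $\xi$ is smooth and bounded in $C^3$.

The function $H(y')=\hat G(\xi(y'),y')\ge0$ is bounded in $C^4$, because $\nabla H=(\nabla_{y'}\hat G)(\xi(y'),y')$. By Taylor's formula, $\hat G=\psi^2+H$, where
$$\psi=(y_1-\xi)\Big(\int_0^1(1-t)\,\partial_1^2\hat G(\xi+t(y_1-\xi),y')\,dt\Big)^{1/2}.$$
The function $\psi$ is smooth and bounded in $C^2$. From $2\psi\,\partial_1\psi=\partial_1\hat G$ we get $\partial_1\psi\ge\frac14$.

We claim that $\psi$ is bounded in $C^3$ for $|y_1|\le r_0$, $|y'|\le r_1/2$. Through such a point, take a line of direction $(1,v')$ with $|v'|\le c$. For small $c$, its segment $|y_1|\le r_0$ stays in $|y'|\le r_1$. Along this segment $\psi'\ge\frac18$ and $\psi$ changes sign. Moreover,
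$$(\psi^4\psi''')'=\psi^3\big(\tfrac12(\psi^2)''''-3(\psi'')^2\big)=O(|\psi|^3\psi').$$
Integrating from the zero of $\psi$ gives $|\psi'''|\le C$. A cubic form is controlled by its values in these directions, which proves the claim.

Take a Whitney partition for $\rho$ with $a$ small. Keep the finitely many $\chi_\nu$ whose supports meet $\{G\ge\varepsilon\}$, and perform the construction above at each $x_\nu$.

In both cases, include $\rho(x_\nu)^2\chi_\nu\psi(y)$ in the family, with scale $\rho(x_\nu)$. In the second case, also apply the induction hypothesis, after scaling by a constant, to $H$ times a cutoff equal to $1$ on $|y'|\le r_1/2$. This gives functions $\psi_j(y')$ with scales $\rho'_j$. Include $\rho(x_\nu)^2\chi_\nu\psi_j(y')$, with scale $\rho(x_\nu)\rho_j'$.

The resulting family is tame, and its sum of squares lies between $G-2\varepsilon$ and $G$.

**Step 2: parity.** For $I\subset\{1,\dots,N\}$, let $\phi_{j,I}$ be the component of $\phi_j$ that is odd in the variables in $I$ and even in the rest. Parseval's identity on $\Gamma$ gives
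$$\sum_I\phi_{j,I}^2=2^{-N}\sum_{\iota\in\Gamma}\phi_j^2\circ\iota .$$
So these components form a tame family with the same two-sided bound. It remains to replace those with $|I|\ge2$.

Fix such an $I$. Let $W_I$ be the set where at least two of the $\sin\theta_i$, $i\in I$, vanish, and put $\rho_I=\min\{1,\operatorname{dist}(\cdot,W_I)\}$. Through each point of $W_I$ pass two transversal hyperplanes on which $\phi_{j,I}$ vanishes. Hence
$$|\phi_{j,I}|\le C\rho_I^2,\qquad|\nabla\phi_{j,I}|\le C\rho_I .$$

Take a Whitney partition for $\rho_I$ with $a\le\frac1{10}$. Make each $\chi_\nu$ even by summing over $\Gamma$, and renormalize so that $\sum\chi_\nu^2=1$. Keep the finitely many whose supports meet the compact set $\{\sum_j\phi_{j,I}^2\ge\varepsilon\}$. The functions $\chi_\nu\phi_{j,I}$ form a tame family, with scales $\min\{\rho_j,\rho_I(x_\nu)\}$.

By the choice of $a$, there is $i_\nu\in I$ such that no $\sin\theta_i$ with $i\in I\setminus\{i_\nu\}$ vanishes on the support of $\chi_\nu$. Multiply $\chi_\nu\phi_{j,I}$ by $\prod_{i\in I\setminus\{i_\nu\}}\operatorname{sign}\sin\theta_i$. This preserves smoothness, the estimates and the square, and makes the function admissible.

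The total loss is at most $(2^N+2)\varepsilon$, and $\varepsilon$ was arbitrary. ∎

Fix a real Schwartz function $\Psi$ on $\mathbb R^N$, even in each variable, whose Fourier transform equals $1$ near $0$ and is supported in $[-1,1]^N$. Put
$$\mathcal A\phi(\theta)=\int\Psi(t)\,\phi(\theta+t/D)\,dt .$$
The operator $\mathcal A$ maps into $\mathcal P_D$ and preserves parity. Every polynomial $p$ satisfies $\int\Psi p=p(0)$. So Taylor's formula gives, also for functions with values in a Euclidean space,
$$\|\mathcal A\phi-\phi\|\le CD^{-k}\|\nabla^k\phi\|\qquad(0\le k\le4).\tag{4}$$

**Lemma 10.** *Let $G$ be as in Lemma 9, with $G=0$ on $\mathcal Z$, and let $D\ge1/h$. There is $\sigma\in\mathcal B_{CD}$ with $\sigma=0$ on $\mathcal Z$ and $\|G-\sigma\|\le ChD^{-3}$.*

*Proof.* Take $\Phi=(\phi_j)$ from Lemma 9 with $\varepsilon=D^{-4}$. Then $\Phi=0$ on $\mathcal Z$, and bounded overlap gives $\|\nabla^2\Phi\|\le C$. By (4), $E=\mathcal A\Phi-\Phi$ satisfies
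$$\|E\|\le CD^{-2},\qquad\|E_j\|\le CD^{-3}/\rho_j .$$

Write $\Phi(\theta+t)-\Phi(\theta)=\nabla\Phi(\theta)t+\Delta(t)$. Then $|\Delta|\le C|t|^2$, and $\Delta_j$ is a quadratic form plus $O(|t|^3/\rho_j)$. At most $C$ of the gradients $\nabla\phi_j(\theta)$ are nonzero, and each is $O(\rho_j)$. Therefore $|\Phi(\theta+t)-\Phi(\theta)|^2$ is a polynomial in $t$ vanishing at $0$, plus $O(|t|^4)$.

Now use the identity
$$2\langle\Phi(\theta),\Phi(\theta+t)-\Phi(\theta)\rangle=|\Phi(\theta+t)|^2-|\Phi(\theta)|^2-|\Phi(\theta+t)-\Phi(\theta)|^2 .$$
Replacing $t$ by $t/D$ and integrating against $\Psi$ gives
$$2\langle\Phi,E\rangle=\mathcal AG-G+O(D^{-4})=O(D^{-4}).$$

To restore the zeros, put $E'=\sum_zE(z)u_z$ and $\sigma=|\mathcal A\Phi-E'|^2$. Equivariance of the $u_z$ shows that $E_j'$ has the parity of $\phi_j$. So $\sigma\in\mathcal B_{CD}$, and $\sigma$ vanishes on $\mathcal Z$.

By (3), $\|E'\|\le CD^{-2}$. For each $z\in\mathcal Z$ we have $|\phi_j(\theta)|\le C\rho_j|\theta-z|$. Bounded overlap and (3) then give
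$$|\langle\Phi,E'\rangle(\theta)|\le CD^{-3}\sum_z|\theta-z|\,|u_z(\theta)|\le ChD^{-3}.$$
The lemma follows from $\sigma-|\Phi|^2=2\langle\Phi,E-E'\rangle+|E-E'|^2$. ∎

## 4. From the torus to the quadratic module

From now on, constants may depend on the constraints. Let $N=n+s$ and $x(\theta)=(\cos\theta_1,\dots,\cos\theta_n)$. We regard polynomials in $X$ as even functions on $\mathbb T$ through $x(\theta)$. Define
$$Y_j=g_j-1+\cos\theta_{n+j}\quad(j\le s),\qquad Y_{s+i}=q_i\quad(i\le l),\qquad M=\{Y=0\}\subset\mathbb T .$$
The map $x:M\to S$ is onto, and its fibres are the $\Gamma$-orbits.

Even trigonometric polynomials are polynomials in the cosines. The substitution
$$\cos\theta_i\mapsto X_i,\qquad\cos\theta_{n+j}\mapsto1-g_j\tag{5}$$
sends $Y_j$ to $0$ for $j\le s$, and $Y_{s+i}$ to $q_i$. It sends the squared sines to $1-X_i^2$ and to
$$g_j(2-g_j)=\tfrac12\big(g_j^2(2-g_j)+(2-g_j)^2g_j\big).$$
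These lie in $Q$, because $1-X_i^2$ and $2-g_j$ are positive on $S$. An admissible polynomial is even, or is one sine times an even polynomial. Hence (5) maps $\mathcal B_D$ into $Q_{CD}$.

**Proposition 11.** *Let $f\in\mathbb R[X]$, let $a_j$ be smooth even functions on $\mathbb T$, and put $F=f+\sum a_jY_j$. Assume that $\|f\|_{C^4},\|F\|_{C^4},\|a_j\|_{C^3}\le B$ on $\mathbb T$. Assume that the zero set $\mathcal Z$ of $F$ is a finite, possibly empty, subset of $M$, and that*
$$F\ge\mu\min\{\mu,\operatorname{dist}(\cdot,\mathcal Z)^2\},\qquad0<\mu\le1 .$$
*Then $\mathcal Z$ is $c\sqrt\mu$-separated, and $f\in Q_D$ for some $D\le C(\deg f+\mu^{-1/2})$. The constants depend only on $B$ and the constraints.*

*Proof.* **Separation.** Parametrize by arc length $y$ a shortest segment, of length $t$, between two points of $\mathcal Z$. On it, $F$ has double zeros at both ends. Hermite interpolation gives $F\le Cy^2(t-y)^2$. For small $y$ we also have $F\ge\mu y^2$. So $t\ge h:=c\sqrt\mu$, where we take $c\le1$.

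Let $u_z$ and $R$ be as in Lemmas 7 and 8, and let $D\ge\deg f+1/h$ be an integer.

**Polynomial multipliers.** Put
$$\tilde a_j=\mathcal Aa_j+\sum_z(a_j-\mathcal Aa_j)(z)\,u_z,\qquad\tilde F=f+\sum_j\tilde a_jY_j\in\mathcal P_{CD}.$$
These functions are even. Both $\tilde a_j-a_j$ and $Y_j$ vanish on $\mathcal Z$, so $\tilde F$ vanishes there with its gradient. We claim that
$$\|\tilde F-F\|\le ChD^{-3}.\tag{6}$$

The function $t\mapsto(Y_j(\theta+t)-Y_j(\theta))\,a_j(\theta+t)$ is a cubic polynomial vanishing at $0$, plus $O(|t|^4)$. Hence $\mathcal A(a_jY_j)-Y_j\mathcal Aa_j=O(D^{-4})$. The sum $\sum a_jY_j=F-f$ is bounded in $C^4$, so (4) yields
$$\sum_jY_j(\mathcal Aa_j-a_j)=O(D^{-4}).$$
The correction terms in $\tilde a_j$ contribute $O(hD^{-3})$, by (3), (4) and $|Y_j(\theta)|\le C|\theta-z|$. This proves (6).

**The exact certificate.** For a small constant $\eta>0$, the function $G=F-\eta h^2R$ is nonnegative, even, bounded in $C^4$, and zero on $\mathcal Z$. Lemma 10, applied after scaling by a constant, gives $\sigma\in\mathcal B_{CD}$ vanishing on $\mathcal Z$ with $\|G-\sigma\|\le ChD^{-3}$.

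The even polynomial $e=\tilde F-\eta h^2R-\sigma\in\mathcal P_{CD}$ vanishes with its gradient on $\mathcal Z$. By (6), $\|e\|\le ChD^{-3}$. So Lemma 8 gives
$$-e\preceq_DC(h/D)R .$$
For $D\ge C/(\eta h)$ we conclude that $\tilde F=\sigma+(\eta h^2R+e)\in\mathcal B_{CD}$.

Now apply (5). The image of $\tilde F$ is $f+\sum p_iq_i$ with $\deg p_i\le CD$. Each $p_i$ is a difference of two squares, so $-p_iq_i\in Q_{CD}$. Hence $f\in Q_{CD}$. ∎

The case $\mathcal Z=\emptyset$ recovers the known polynomial form of Putinar's theorem [BM23], in the shape we need.

**Lemma 12.** *If $\|P\|_{C^4([-1,1]^n)}\le1$ and $P\ge\varepsilon$ on $S$, where $0<\varepsilon\le\frac12$, then $P\in Q_D$ with $D\le C\deg P+\varepsilon^{-C}$.*

*Proof.* Within distance $c\varepsilon$ of $M$ we have $P\ge\varepsilon/2$. Elsewhere $|Y|^2\ge\varepsilon^{C}$, by Łojasiewicz's inequality. So $\frac12\varepsilon^CP+|Y|^2\ge\frac14\varepsilon^{C+1}$ on $\mathbb T$. Apply Proposition 11 to $\frac12\varepsilon^CP$ with $a_j=Y_j$. ∎

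The next lemma turns certificates into flatness.

**Lemma 13.** *Suppose $Z$ is finite and has Lagrange interpolation polynomials of degree at most $t$. Let $j\ge1$ and $d\ge j(t+d_0)$. Suppose that for each $b\in\mathbb R[X]_{t+d_0}$ vanishing on $Z$ there is $\varepsilon>0$ with $f-f^*-\varepsilon b^{2j}\in\overline{Q_{2d}}$. Then $d$ is flat.*

*Proof.* Taking $b=0$ shows that the relaxation has value $f^*$. An optimal $\lambda$ therefore satisfies $\lambda(b^{2j})=0$ for every such $b$. The Cauchy–Schwarz inequalities $\lambda(b^{2i})^2\le\lambda(b^{2i-2})\lambda(b^{2i+2})$, for $1\le i<j$, give $\lambda(b^2)=0$. Thus $b\in\ker H^{t+d_0}_\lambda$.

By interpolation, these $b$ together with $\mathbb R[X]_t$ span $\mathbb R[X]_{t+d_0}$. So $H^t_\lambda$ and $H_\lambda^{t+d_0}$ have the same rank. ∎

## 5. Proof of Theorem 3

Assume $f^*=0$. Let $\mathcal Z\subset\mathcal K\subset M$ be the preimages of $Z\subset K$. On $M\cap[0,\pi]^N$ we have $\theta_i=\arccos x_i$ and $\theta_{n+j}=2\arcsin\sqrt{g_j/2}$. By our normalization, these are Lipschitz functions of $x_i$ and $\sqrt{g_j}$. So (2) gives
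$$f\ge c\mu\min\{\mu,\operatorname{dist}(\cdot,\mathcal Z)^2\}\quad\text{on }M.\tag{7}$$

**Extension to the torus.** On $M$ we have $\sin\theta_i\ne0$ for $i\le n$, and $\sin\theta_{n+j}=0$ only when $g_j=0$. Therefore LICQ makes the gradients of the $Y_j$ independent on $\mathcal K$.

On a small invariant neighbourhood $\Omega$ of $\mathcal K$, the nearest-point projection $\pi$ onto $M$ is thus well defined, smooth and equivariant. Hadamard's lemma and a partition of unity give
$$\pi(\theta)-\theta=\sum_jY_j(\theta)w_j(\theta)$$
with smooth vector fields $w_j$ on $\Omega$.

Fix an even smooth cutoff $0\le\chi\le1$, compactly supported in $\Omega$ and equal to $1$ near $\mathcal K$. For a large constant $T$, put
$$F=(1-\chi)f+\chi\cdot(f\circ\pi)+T|Y|^2 .$$
Then $F=f+\sum a_jY_j$, where
$$a_j=TY_j+\chi\int_0^1\nabla f\big(\theta+t(\pi(\theta)-\theta)\big)\cdot w_j\,dt .$$
Averaging over $\Gamma$ makes the $a_j$ even. We have $\|F\|_{C^4},\|a_j\|_{C^3}\le C$, and $F=0$ on $\mathcal Z$.

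**Lower bound for $F$.** Choose a constant $r_0$ such that $\chi=1$ within distance $r_0$ of $\mathcal K$, and such that $f$ varies by at most $\tau/2$ over distances up to $r_0$. Given $\theta$, let $p$ be a nearest point of $M$.

* If $|\theta-p|\ge r_0$, then $|Y(\theta)|\ge c$. So $F(\theta)\ge1$ for large $T$.
* If $|\theta-p|<r_0$ and $p\notin\mathcal K$, then $f(p)\ge\tau$ and $f(\theta)\ge\tau/2$. So $F(\theta)\ge\tau/2$.
* If $|\theta-p|<r_0$ and $p\in\mathcal K$, then $F(\theta)=f(p)+T|Y(\theta)|^2\ge f(p)+|\theta-p|^2$ for large $T$.

With (7), this gives $F\ge c\mu\min\{\mu,\operatorname{dist}(\cdot,\mathcal Z)^2\}$ on $\mathbb T$. Proposition 11, with $c\mu$ in place of $\mu$, yields $f\in Q_D$ with $D\le C(\deg f+\mu^{-1/2})$.

**Flatness.** The images of the $u_o$ under (5) are interpolation polynomials for $Z$, of degree at most $t\le C\mu^{-1/2}$. Let $b\in\mathbb R[X]_{t+d_0}$ vanish on $Z$. On $S$, the polynomial $b^2$ is bounded by a multiple of $\min\{\mu,\delta(\cdot,Z)^2\}$.

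So for small $\varepsilon>0$, the polynomial $(f-\varepsilon b^2)/2$ satisfies the hypotheses of the theorem with $\mu/4$ and $\tau/4$. By what we just proved, it lies in $Q_D$ with $D\le C(\deg f+\mu^{-1/2})$. Lemma 13 with $j=1$ completes the proof. ∎

*The generic case.* Suppose LICQ, strict complementarity and second-order sufficiency hold at $z\in Z$. Let $L$ be the Lagrangian of $f-f^*$, and let $\lambda_j>0$ be the multipliers of the active $g_j$. For large $T$, the function $L+T(\sum_{\rm active}g_j^2+\sum q_i^2)$ vanishes with its gradient at $z$ and has positive definite Hessian there. Hence, near $z$ in $S$,
$$f-f^*\ge c|x-z|^2+\sum_{\rm active}(\lambda_jg_j-Tg_j^2)\ge c'\delta(x,z)^2 .$$
If this holds at every minimizer, compactness shows that $Z$ is finite and gives (2). Any sufficiently small compact neighbourhood of $Z$ in $S$ serves as $K$.

## 6. Proofs of Theorem 1 and Corollary 2

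Assume $f^*=0$.

### Flatness gives local certificates

Let $d$ be flat and let $z\in Z$. If a functional $\lambda$ is nonnegative on $Q_{2d}$, then $\lambda$ plus evaluation at $z$ is feasible after scaling. So $\lambda(f)\ge0$. By duality $f\in\overline{Q_{2d}}$, and (BM2) gives $f\in Q+J$.

By (BM1), the ideal $\mathfrak a=\operatorname{supp}(Q+(f))$ is zero-dimensional. Hence there are $k\ge1$ and a polynomial $e$ with $e(z)=1$ and $e\,\mathfrak m_z^{2k}\subset\mathfrak a$. In particular,
$$pf=\sigma+e|X-z|^{2k}\qquad\text{for some }p\in\mathbb R[X],\ \sigma\in Q .$$

Choose a real number $b>\max\{0,p(z)\}$. Taylor expansion of the square root gives a polynomial $v$ with $b-p\equiv v^2$ modulo $\mathfrak m_z^{2k+1}$. Therefore
$$bf\equiv|X-z|^{2k}+\sigma+v^2f\pmod{\mathfrak m_z^{2k+1}}.$$
Here $\sigma+v^2f$ lies in $Q+J$, the quadratic module generated by $\mathcal G^+$. In its representation, replace each polynomial being squared by its Taylor polynomial of degree $2k$ at $z$. Dividing by $b$ gives (1).

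### Local certificates give flatness at polynomial order

The ideal $J$ vanishes on $S$. So (1) implies $f\ge\frac12\gamma_z|x-z|^{2k_z}$ near $z$ in $S$. By compactness, $Z$ is finite and a number $\Lambda$ as in the theorem exists.

In this proof, constants may also depend on $m,r,k$. Call a number *moderate* if its absolute value is at most $\Lambda^C$. Call a polynomial *moderate* if it has degree at most $C$ and moderate coefficients.

Let $Q'_D=Q_D$ if the certificates use only $\mathcal G$, and $Q'_D=\overline{Q_D}$ otherwise. By (BM2), the moderate polynomial $\sigma_z=\sum_g\sigma_{z,g}g$ lies in $Q'_C$. The numbers $\gamma_z$ are moderate by (1).

**Step 1: a partition of unity.** For distinct $y,z\in Z$ put
$$\ell_{yz}=\langle X-y,z-y\rangle/|z-y|^2\in\mathfrak m_y .$$
Then $\ell_{yz}+\ell_{zy}=1$. Expand
$$1=\prod_{\{y,z\}}(\ell_{yz}+\ell_{zy})^{4k+2}.$$
For every pair, each term contains $\ell_{yz}^{2k+1}$ or $\ell_{zy}^{2k+1}$. So each term has a factor of the form $\ell_{yy'}^{2k+1}$ for all points $y\in Z$ except at most one.

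Grouping the terms, we get $1=\sum_ze_z$. Here $e_z$ is a sum of boundedly many moderate multiples of products $\prod_{y\ne z}(X-y)^{\alpha_y}$, with multi-indices $|\alpha_y|=2k+1$. In particular, $e_z\equiv0$ modulo $\mathfrak m_y^{2k+1}$ for $y\ne z$, and $e_z\equiv1$ modulo $\mathfrak m_z^{2k+1}$.

**Step 2: gluing the certificates.** We have $U\equiv c_z|X-z|^{2k_z}$ modulo $\mathfrak m_z^{2k_z+1}$, with $0<c_z\le C$. Choose $\gamma=c/\Lambda\le1/\Lambda$ such that $2\gamma c_z\le\gamma_z$ for all $z$. Put
$$\sigma=\sum_ze_z^2\big(\sigma_z+(\gamma_z-2\gamma c_z)|X-z|^{2k_z}\big)\in Q'_C,\qquad E=f-\sigma-2\gamma U .$$
Then $E$ is moderate and lies in $\mathfrak m_z^{2k_z+1}$ for every $z\in Z$.

Let $V=\bigotimes_z(X-z)^{\otimes k_z}$, a vector of polynomials with $|V|^2=U$. Write $E=\sum_ze_zE$, and in the $z$-th term expand $E$ at $z$. This expresses $E$ as a sum of boundedly many moderate multiples of products $\prod_{y\in Z}(X-y)^{\alpha_y}$ with $|\alpha_y|=2k_y+1$.

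Each such product consists of two entries of $V$ and a factor vanishing on $Z$. So $E=V^{\mathsf T}AV$, where $A$ is a matrix of moderate polynomials vanishing on $Z$.

Put $p=\gamma-|A|^2/(4\gamma)$, using the Frobenius norm. Then
$$f-Up=\sigma+\frac{|2\gamma V+AV|^2}{4\gamma}+\frac{|A|^2|V|^2-|AV|^2}{4\gamma}\in Q'_C,\tag{8}$$
because the last numerator is a sum of squares by Lagrange's identity.

**Step 3: making the cofactor positive.** The polynomial $p$ is moderate and equals $\gamma$ on $Z$. Also $U\ge\min\{1,\operatorname{dist}(\cdot,Z)\}^{2kr}$. So there is $\eta>0$, with $1/\eta$ moderate, such that $p\ge\gamma/2$ on $S\cap\{U\le\eta\}$.

Let $C_1\ge1$ be a constant bounding $U$ on $[-1,1]^n$. For an integer $L\ge1$, define the polynomials
$$w=(1-U/C_1)^L,\qquad P=w^2p+\frac{1-w^2}{U}\,f .$$
Then
$$f=w^2(f-Up)+UP.\tag{9}$$

On $S$ we have $f\ge\gamma U$, so $P\ge w^2p+(1-w^2)\gamma$. Where $U\le\eta$, this is at least $\gamma/2$. Where $U>\eta$, we have $w^2\le e^{-2L\eta/C_1}$, so it is again at least $\gamma/2$ for a suitable moderate $L$.

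The degree of $P$ and its supremum on the cube are moderate numbers. By Markov's inequality, so is its $C^4$ norm. Lemma 12, applied after scaling, gives $P\in Q_D$ with $D$ moderate. Since $U$ is a sum of squares, (8) and (9) give $f\in Q'_D$ with $D$ moderate.

**Step 4: flatness.** The set $Z$ has interpolation polynomials of degree at most $r$. Let $b\in\mathbb R[X]_{r+d_0}$ vanish on $Z$. Then $b^{2k+2}$ lies in every $\mathfrak m_z^{2k_z+1}$ and is bounded on $S$ by a multiple of $U$.

For small $\varepsilon>0$, the polynomial $f-\varepsilon b^{2k+2}$ therefore has the same minimizers and the same local certificates as $f$. It has bounded degree and satisfies the hypotheses with $C\Lambda$ in place of $\Lambda$. By Steps 1–3 it lies in $Q'_D$, for a moderate $D$ independent of $b$. Lemma 13 with $j=k+1$ completes the proof of Theorem 1. ∎

### Proof of Corollary 2

Normalize $\|f\|_1=1$. If $f$ has no zero in $S$, use Lemma 12. Otherwise fix a zero $z$. Let $\ell_g$ be the linear part of $g\in\mathcal G_z$ at $z$, and let $H$ be the Hessian of $f-\sum\lambda_gg$ there. The hypotheses give $1/\kappa\le\lambda_g\le C\kappa$ and $|H|\le C\kappa$.

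Split $v=X-z$ as $v_0+v_1$, with $v_1$ in the span of the gradients and $v_0$ orthogonal to it. Then
$$v^{\mathsf T}Hv\ge\frac{|v_0|^2}{2\kappa}-C\kappa^3|v_1|^2,\qquad\sum_g\ell_g^2\ge\frac{|v_1|^2}{\kappa^2}.$$
So for $T=C\kappa^5$ the quadratic form
$$\sigma_1=\tfrac12v^{\mathsf T}Hv+T\sum_g\ell_g^2-\frac{|v|^2}{4\kappa}$$
is positive semidefinite. Moreover,
$$f\equiv\frac{|X-z|^2}{4\kappa}+\sigma_1+\sum_{g\in\mathcal G_z}\lambda_g\Big(1-\frac{T\ell_g}{2\lambda_g}\Big)^2g\pmod{\mathfrak m_z^3}.$$
This is a local certificate of order $1$. It uses only $\mathcal G$, and its coefficients are bounded polynomially in $\kappa$. Apply Theorem 1. ∎

*Semialgebraic families.* Consider a semialgebraic family $f^{(\varepsilon)}$ of bounded degree satisfying these boundary Hessian conditions, whose condition number in the sense of [BK] tends to infinity as $\varepsilon\to0$. That condition number is a valid choice of $\kappa$. The number of zeros is uniformly bounded, and the optimal parameters in Corollary 2 are semialgebraic functions of $\varepsilon$. Hence $\kappa$ is at least a positive power of $1/\varepsilon$, while $\rho^{-1}$ and $\|f^{(\varepsilon)}\|_1/\gamma$ are at most powers of $1/\varepsilon$. The degree is therefore polynomial in $\kappa$, as Conjecture 3 of [BK] predicts.

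## 7. Proof of Theorem 4

In both cases $S$ has interior points, so $Q_{2d}$ is closed [M08, Lemma 4.1.4]. As in §6, flatness of $d$ then implies $f_\mu\in Q_{2d}$, and hence $f_\mu+\mu^2\in Q_{2d}$.

We need a growth estimate. Let $T$ be a vector-valued trigonometric polynomial in $n$ variables, of degree at most $3d$ in each. Then
$$|T(\theta)|\le|\theta|^2+d^{-2}\ \text{ on }\mathbb R^n\quad\Longrightarrow\quad|T(\theta)|\le Cd^{-2}\ \text{ for complex }|\theta_j|\le1/d.\tag{10}$$
Indeed, the hypothesis gives $|T|\le d^{-2}\prod_j(1+d^2\theta_j^2)$ on $\mathbb R^n$. As a function of $\theta_j$, the expression $Te^{\pm3id\theta_j}/(d\theta_j\pm i)^2$ is bounded and holomorphic in the upper, respectively lower, half-plane. So it is bounded there by its supremum on the real line. Applying this in each variable in turn proves (10).

Suppose the theorem fails. Then there is a sequence of identities
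$$f_\mu+\mu^2=\sum_{j=0}^sg_j|P_j|^2\qquad(g_0=1),\tag{11}$$
with vectors $P_j$ of polynomials of degree at most $d$, and with $\mu d^2\to0$. Replacing $d$ by $\max\{d,\lceil\mu^{-1/4}\rceil\}$, we may also assume $d\to\infty$.

**Case 1.** Let $\ell_j(y)=\nabla g_j(z)\cdot y$ for $j=1,2$. Choose a basis of short vectors $v_i$ on which $\ell_1$ and $\ell_2$ are positive, and substitute $x=z+\sum_i\sin^2\theta_i\,v_i$. For real $\theta$ we have
$$g_1,g_2\ge c\sum_i\sin^2\theta_i,\qquad g_j\ge c\quad(j\ne1,2),\qquad f_\mu+\mu^2\le C(|\theta|^2+d^{-2})^2 .$$

So, up to constant factors, (10) applies to $P_j$ for $j\ne1,2$, and to $\sin\theta_1\,P_j$ for $j=1,2$. In the latter case, the maximum principle gives $|P_j|\le C/d$ on the polydisc.

The image of the polydisc contains a complex ball of radius $c/d^2$ about $z$. Hence the functions
$$d^2P_j(z+y/d^2)\quad(j\ne1,2),\qquad d\,P_j(z+y/d^2)\quad(j=1,2)$$
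are bounded on a fixed complex ball. By Cauchy's estimates, the Gram matrices of their Taylor coefficients of order at most $4$ are bounded. Along a subsequence they converge to positive semidefinite matrices, which are again Gram matrices.

Put $X=z+y/d^2$ in (11), multiply by $d^4$ and pass to the limit. We obtain vectors of polynomials $A_0,A_1,A_2$ with
$$\ell_1\ell_2\equiv|A_0|^2+\ell_1|A_1|^2+\ell_2|A_2|^2\pmod{\mathfrak m_0^3}.$$
The constant terms give $A_0(0)=0$. The linear terms give $A_1(0)=A_2(0)=0$. The quadratic terms then make $\ell_1\ell_2$ a sum of squares. This is impossible, since $\ell_1\ell_2$ changes sign.

**Case 2.** Substitute $x=z+c(\sin\theta_1,\dots,\sin\theta_n)$ with $c$ small. All $g_j$ are then bounded below by a positive constant, and again $f_\mu+\mu^2\le C(|\theta|^2+d^{-2})^2$. By (10), the functions $d^2P_j(z+y/d)$ are bounded on a fixed complex ball.

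The same limiting argument, now with $X=z+y/d$, gives $q\equiv|A|^2$ modulo $\mathfrak m_0^5$ for a vector of polynomials $A$. The terms of degree $0$ and $2$ force the constant and linear parts of $A$ to vanish. Then $q$ is the sum of the squares of the quadratic parts of the entries of $A$, a contradiction. ∎
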